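\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\wX}{\widetilde X}
\newcommand{\wL}{\widetilde L}
\newcommand{\wA}{\widetilde A}
\DeclareMathOperator{\irr}{irr}
\numberwithin{equation}{section}

\title{Counting Lines on Surfaces of Given Birational Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S\subset\PP^3(\CC)$ be a surface of degree $d$ and geometric genus $p_g$, with arbitrary singularities and finitely many lines. We prove that $S$ contains at most $d^2+C(d+p_g/d)$ lines, and that this bound is sharp up to the absolute constant $C$. In a fixed birational class, the maximal number of lines on such surfaces of degree at most $d$ is $d^2/e+O(d)$, where $e$ is the degree of irrationality of the class.
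\end{abstract}

\section{Introduction}

This paper determines how many lines a surface of large degree can contain when its birational type, or only its geometric genus, is prescribed. No restriction is placed on the singularities. For a surface $S\subset\PP^3$ of degree $d$ and geometric genus $p_g$ we put
\[
r(S):=d+p_g/d\ \text{ if $S$ is of general type,}\qquad r(S):=d\ \text{ otherwise.}
\]
Our main result reads as follows.

\medskip\noindent
{\bf Theorem~\ref{thm-main}.} {\sl There is an absolute constant $C$ such that the following holds for every surface $S\subset\PP^3$ of degree $d\geq5$ that is not ruled by lines, with $r=r(S)$.\\
(a) $S$ contains at most $d^2+Cr$ lines.\\
(b) If $S$ contains more than $d^2/2+Cr$ lines, then all but at most $Cr$ of them pass through one point, and this point has multiplicity at least $d-Cr/d$ on $S$.\\
(c) If $S$ is not of general type and contains more than $d^2/2+Cd$ lines, then $S$ is a monoid, i.e.\ it has a point of multiplicity $d-1$.}

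\medskip\noindent
Both terms in (a) have the correct size. For all $d\ge5$ and $0\le p\le d^3$ there is a surface of degree $d$ with $p_g\le p$ whose number of lines is finite and at least $d^2+\frac1{28}(d+p/d)$ (Example~\ref{ex-genus}). The coefficient $1/2$ in (b) and (c) is optimal as well (Example~\ref{ex-half}).

For quartics the corresponding questions are settled. Smooth quartics contain at most $64$ lines (\cite{segre}, \cite{rs}). Gonz\'alez-Alonso and Rams \cite{gar} extended this bound to all quartics that are not ruled by lines. Their key step was to show that a non-$K3$ quartic has at most $48$ lines, that is, no more than the Fermat quartic. Degtyarev and Rams then obtained the sharp bounds of $52$ lines for singular $K3$ quartics \cite{dr-K3} and $31$ lines for non-$K3$ quartics \cite{dr-nonK3}. The latter is attained only by the monoids of Rohn \cite{rohn}.

In arbitrary degree, Salmon's flecnodal surface gives the bound $d(11d-24)$ (see \cite{kollar}). For smooth surfaces it was improved by Segre \cite{segre} and by Bauer and Rams \cite{br} to $11d^2-30d+18$, while the Fermat surface has $3d^2$ lines (see \cite{bs} for further examples). Theorem~\ref{thm-main} shows that the pattern found for quartics persists in large degree. A surface with at least as many lines as the Fermat surface must be of general type with $p_g\ge d^3/C$, and among surfaces that are not of general type the maximum is attained only by monoids.

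Inside one birational class the leading coefficient depends on the class, and we compute it. Recall that the {\em degree of irrationality} $\irr(Y)$ of a surface $Y$ is the least degree of a dominant rational map $Y\dashrightarrow\PP^2$ (see \cite{bdelu}).

\medskip\noindent
{\bf Theorem~\ref{thm-irr}.} {\sl Let $Y$ be a projective surface and let $e=\irr(Y)$. Among the surfaces of degree at most $d$ in $\PP^3$ that are birational to $Y$ and not ruled by lines, the maximal number of lines is $d^2/e+O(d)$ as $d\to\infty$. More precisely, each such surface of degree $d\ge5$ contains at most $d^2/e+C(e^2d+p_g)$ lines, where $C$ is an absolute constant.}

\medskip\noindent
Thus the coefficient is $1$ for rational surfaces, $1/2$ for $K3$ double planes, and $1/(m-1)$ for the class of a very general surface of degree $m\ge5$ in $\PP^3$ (by \cite{bdelu}). We also obtain an asymptotically sharp version of Theorem~\ref{thm-main}(a) in $\PP^n$ (Corollary~\ref{cor-Pn}). Our constants are effective but large. In particular, we do not improve the known bounds for smooth surfaces in $\PP^3$, where $p_g\sim d^3/6$, and the maximal number of lines on those remains unknown.

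The arguments of \cite{gar} and \cite{dr-nonK3} rest on the classification of singular quartics, which has no counterpart in higher degree. Instead, we project $S$ to a plane and modify the pull-back of the twisted cotangent bundle of the plane along all the lines, each taken with a fractional weight. If there are many lines, the modified bundle violates Bogomolov's inequality. As the centre of projection varies, the destabilizing subsheaves fit together to a congruence of lines that contains almost all lines of $S$. The passage from an unstable rank-two bundle to a special divisor is Reider's method \cite{reider}, \cite{laz}. Weighting curves and passing to a branched cover is an idea of Miyaoka \cite{miyaoka-orbi}, \cite{miyaoka-lines}, who applied it to logarithmic differentials. Kernel bundles are also a known tool in the study of $\irr(Y)$, see e.g.\ \cite{mr}.

In Sect.~\ref{sect-flec} we construct a flecnodal divisor on a smooth model of $S$ and use it to bound the intersections between the lines. The congruence is constructed in Sect.~\ref{sect-congruence}. Sect.~\ref{sect-count} contains the proofs of both theorems and the examples.

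\medskip\noindent
{\em Conventions:} The ground field is $\CC$ and all surfaces are irreducible. A surface is {\em ruled by lines} if it contains infinitely many lines. The geometric genus and the Kodaira dimension are those of a smooth projective model.

\section{The flecnodal divisor on a smooth model}\label{sect-flec}

Let $S\subset\PP^3$ be a surface of degree $d\ge5$ that is not ruled by lines, and let $\ell_1,\dots,\ell_N$ be its lines, including those in the singular locus. Let $\pi\colon X\to S$ be the minimal resolution of the normalization of $S$. We denote by $h$ the pull-back of the hyperplane class, by $K$ the canonical class of $X$, and by $g$ the geometric genus of a general plane section. We put
\[
G:=K+2h .
\]
For each $i$ we choose an irreducible curve $L_i\subset X$ with $\pi(L_i)=\ell_i$, and we set $D:=\sum L_i$.

We will use the following standard facts. Here $Z$ is a smooth projective surface.
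\begin{itemize}
\item {\em Cone theorem} (\cite[Ch.~1]{km}). If $H$ is nef and $K_Z+H$ is not, then $(K_Z+H)\cdot R<0$ for a curve $R$ that is a $(-1)$-curve, a fibre of a $\PP^1$-bundle structure on $Z$, or a line in $Z=\PP^2$.
\item {\em Noether's formula} gives
\begin{equation}\label{eq-noether}
1\le\rho(Z)\le h^{1,1}(Z)=10+10p_g-8q-K_Z^2 .
\end{equation}
If $Z$ is not of general type, then $K_Z^2\le9$.
\item If $P,Q,\Lambda$ are nef classes and $\Lambda^2>0$, then
\begin{equation}\label{eq-hodge}
(P\cdot Q)\,\Lambda^2\le 2\,(P\cdot\Lambda)(Q\cdot\Lambda).
\end{equation}
Indeed, write $P=\alpha\Lambda+P_0$ and $Q=\beta\Lambda+Q_0$ with $P_0,Q_0\in\Lambda^\perp$. Then $-P_0^2\le\alpha^2\Lambda^2$ and $-Q_0^2\le\beta^2\Lambda^2$. As $\Lambda^\perp$ is negative definite, $P_0\cdot Q_0\le\alpha\beta\Lambda^2$.
\item {\em Castelnuovo's bound} (\cite[Ch.~III]{acgh}). An irreducible curve of degree $\delta$ that spans $\PP^m$, $m\ge2$, has geometric genus at most $\delta^2/(2m-2)$.
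\end{itemize}

\begin{lem}\label{lem-nef}
The class $G-h$ is nef. Moreover,
\[
G\cdot h\le d^2,\qquad G^2\le 4d^2+10p_g,\qquad G^2\le 10\,d\,r(S).
\]
\end{lem}
\begin{proof}
Suppose that $K+h$ is not nef, and let $R$ be a curve given by the cone theorem. If $R$ is a $(-1)$-curve, then $h\cdot R=0$, which contradicts the minimality of the resolution. If $R$ is a fibre, then $h\cdot R=1$ because $h$ is big, so $S$ is ruled by lines. If $X=\PP^2$, then $h\cdot R\le2$ and $d\le4$. Hence $K+h$ is nef.

We have $K\cdot h=2g-2-d\le d(d-4)$. Therefore $G\cdot h\le d^2$ and $G^2\le K^2+4d^2-12d$. Finally, $K^2\le10p_g+9$ by \eqref{eq-noether}, and $K^2\le9$ if $S$ is not of general type.
\end{proof}

The pull-back of Salmon's flecnodal divisor is too large for our purposes, since its class does not reflect the singularities of $S$. We replace it by a divisor whose class is controlled by $G$.

\begin{lem}\label{lem-flec}
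There is an effective divisor $\Phi\sim 20G+13h$ on $X$ with $\Phi\ge D$. In particular, $P\cdot\Phi\le33\,P\cdot G$ for every nef or effective class $P$, and $N\le33d^2$.
\end{lem}
\begin{proof}
Choose coordinates $x_0,\dots,x_3$ such that $(0:0:0:1)\notin S$ and no $\ell_i$ lies in the plane $x_0=0$. Let $J\sim K+3h$ be the ramification divisor of the morphism $(x_0:x_1:x_2)\colon X\to\PP^2$. Let $X^*$ be the $\CC^*$-bundle of non-zero vectors in $\OO_X(-h)$, so that sections of $\OO_X(nh)$ are homogeneous functions of degree $n$ on $X^*$. The ramification divisor of $(x_0,x_1,x_2)\colon X^*\to\CC^3$ is the pull-back of $J$.

Let $\partial_1,\partial_2$ be the partial derivatives with respect to $x_1,x_2$, regarded as rational vector fields on $X^*$. If $j$ is a local equation of $J$, then $j\partial_1$ and $j\partial_2$ are regular. By induction, a partial derivative of $x_3$ of order $k\ge1$ is homogeneous of degree $1-k$, and its poles are bounded by $(2k-1)J$. Consider the resultant of the binary forms
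\begin{equation}\label{eq-forms}
(\xi_1\partial_1+\xi_2\partial_2)^2x_3\qquad\text{and}\qquad(\xi_1\partial_1+\xi_2\partial_2)^3x_3 .
\end{equation}
It has degree $3$ in the coefficients of the first form and degree $2$ in those of the second. Hence it defines a regular section $\mathfrak R$ of $\OO_X(19J-7h)$.

Away from $J$ and from $x_0=0$, the surface $X$ is locally the graph of $x_3$ as a function of $x_1,x_2$ in the chart $x_0=1$. A common root of the forms \eqref{eq-forms} is the direction of a line that has contact of order at least four with this graph. By the theorem of Monge, Salmon and Cayley (see \cite{kollar}), a surface with such a line at its general point is ruled by lines. Thus $\mathfrak R\neq0$. On the other hand, $\mathfrak R$ vanishes along each $L_i$ that is not a component of $J$. Therefore $\Phi:=\operatorname{div}(\mathfrak R)+J$ contains $D$, and $\Phi\sim20K+53h=20G+13h$.

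The remaining claims follow from Lemma~\ref{lem-nef} and from $N\le h\cdot\Phi$.
\end{proof}

To each line we attach the positive integer
\[
w_i:=G\cdot L_i+L_i\cdot(D-L_i),\qquad\text{and we put}\qquad s:=\sum_{i=1}^N\frac1{w_i}.
\]
A single line can meet very many others, but the average of the $w_i$ is under control.

\begin{lem}\label{lem-weights}
We have $\sum w_i\le1155\,G^2$. Consequently $s\ge N^2/(1155\,G^2)$.
\end{lem}
\begin{proof}
Let $m_i\ge1$ be the multiplicity of $L_i$ in $\Phi$. Adjunction and $h\cdot L_i\ge1$ give $-L_i^2\le K\cdot L_i+2\le G\cdot L_i$. Hence
\[
L_i\cdot(D-L_i)\le L_i\cdot(\Phi-m_iL_i)\le(33+m_i)\,G\cdot L_i .
\]
Thus $w_i\le35\,m_i\,G\cdot L_i$, and $\sum w_i\le35\,G\cdot\Phi\le35\cdot33\,G^2$. The second claim follows by the Cauchy--Schwarz inequality.
\end{proof}

\section{The congruence of a surface with many lines}\label{sect-congruence}

We keep the notation of Sect.~\ref{sect-flec} and denote by $\GG\subset\PP^5$ the Grassmannian of lines in $\PP^3$. A rational map from a smooth surface to a projective space is given by a linear system without fixed components. We call the divisor class of this system the {\em class} of the map. It is always nef.

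We need Bogomolov's theorem in the following form.

\begin{lem}[\cite{bogomolov}, see also \cite{reider}, \cite{laz}]\label{lem-bog}
Let $\EE$ be a rank-two vector bundle on a smooth projective surface with $c_1(\EE)^2>4c_2(\EE)$. Then there is an exact sequence
\[
0\to\OO(P)\to\EE\to\OO(Q)\otimes\mathcal I_T\to0,
\]
where $T$ is a finite subscheme, $(P-Q)^2\ge c_1(\EE)^2-4c_2(\EE)$, and $P-Q$ has positive degree with respect to every ample class.
\end{lem}

The next proposition is the main step of the paper.

\begin{pro}\label{pro-congruence}
Suppose that
\begin{equation}\label{eq-many}
N^2\ge6000\,d\,G^2,
\end{equation}
and put $\eta:=d^3G^2/N^2$. Then there is a generically finite rational map $\psi\colon X\dashrightarrow\GG$ such that $\pi(x)$ lies on the line $\psi(x)$ wherever $\psi$ is defined. Its class $A$ and the closure $\Sigma$ of its image have the following properties.\\
a) There is an integer $a$ with
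\[
\deg\psi\cdot\deg\Sigma\le a\le A^2,\qquad h\cdot A\le d+a,\qquad a\le4620\,\eta/d<d .
\]
b) We have $G\cdot A\le2\cdot10^5\,\eta$.\\
c) The map $\psi$ sends a general plane section birationally onto a curve that has the same linear span as $\Sigma$.
\end{pro}

\begin{proof}
By Lemma~\ref{lem-weights} and \eqref{eq-many},
\begin{equation}\label{eq-s}
s\ge\frac{d^3}{1155\,\eta}\ge5d .
\end{equation}
We first separate the curves $L_i$. We blow up points that lie on at least two of their strict transforms until we reach a surface $\wX\to X$ on which the strict transforms $\wL_i$ are pairwise disjoint. We write $h$ and $G$ also for their pull-backs to $\wX$. A blow-up at a point of multiplicity $\mu$ on the $i$-th curve raises the canonical degree of that curve by $\mu$, and lowers its intersection number with the sum of the others by at least $\mu$. By adjunction,
\[
-\wL_i^2\le K_{\wX}\cdot\wL_i+2\le K\cdot L_i+L_i\cdot(D-L_i)+2\le w_i .
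\]
Therefore the $\mathbb Q$-divisor
\[
\Lambda:=h+\sum_i\frac1{w_i}\wL_i
\]
has non-negative degree on each $\wL_i$, so it is nef. Using $G\cdot L_i\le w_i$ and Lemmas~\ref{lem-nef}, \ref{lem-flec} we obtain
\begin{equation}\label{eq-Lambda}
\Lambda^2\ge\Lambda\cdot h\ge d+s\ge6d,\qquad G\cdot\Lambda\le G\cdot h+N\le34d^2 .
\end{equation}

Let $V$ be the space of linear forms on $\PP^3$. For a point $o\notin S$ let $V_o\subset V$ consist of the forms that vanish at $o$. On $\wX$ we consider the vector bundles
\[
M:=\ker\big(V\otimes\OO\to\OO(h)\big),\qquad M_o:=\ker\big(V_o\otimes\OO\to\OO(h)\big)\subset M
\]
of ranks three and two. Both have first Chern class $-h$, and $c_2(M_o)=d$.

\medskip\noindent
{\sl Claim 1. For every $o\notin S$ there is a rational map $\varphi_o$ that assigns to a general point $x\in\wX$ a plane through $o$ and through the image of $x$ in $S$, and whose class $A_o$ satisfies $A_o\cdot\Lambda<2d$.}

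\smallskip\noindent
Take a finite affine cover of $\wX$ on which all $\wL_i$ have local equations. Adjoin to $\CC(X)$ a $w_i$-th root of each of the local equations of $\wL_i$, for all $i$. This is a Galois extension; let $\Gamma$ be its group and $n$ its degree. Let $f\colon Z\to\wX$ be the minimal resolution of the normalization of $\wX$ in this field. Then $\Gamma$ acts on $Z$, and $f^*\wL_i=w_iB_i$ for pairwise disjoint, $\Gamma$-invariant effective divisors $B_i$. Put $B:=\sum B_i$ and $\Lambda':=f^*\Lambda=f^*h+B$.

The equation of the plane spanned by $o$ and $\ell_i$ is a nowhere vanishing section of $M_o|_{\wL_i}$, with quotient $\OO_{\wL_i}(-h)$. Since $B_i$ is a subscheme of $f^{-1}(\wL_i)$, these quotients induce a $\Gamma$-equivariant surjection
\[
f^*M_o\longrightarrow\OO_B(-f^*h).
\]
Its kernel $\EE$ is locally free of rank two, with
\[
c_1(\EE)=-\Lambda',\qquad c_2(\EE)=c_2(f^*M_o)-c_1(f^*M_o)\cdot B-f^*h\cdot B=nd .
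\]
By \eqref{eq-Lambda} we have $\Lambda'^2>4nd$. Lemma~\ref{lem-bog} yields a saturated subsheaf $\OO(-A')\subset\EE$ with quotient $\OO(A'-\Lambda')\otimes\mathcal I_T$, such that $\Lambda'-2A'$ lies in the positive cone and has square at least $\Lambda'^2-4nd$. By the Hodge index theorem,
\begin{equation}\label{eq-destab}
(\Lambda'-2A')\cdot\Lambda'\ge\sqrt{(\Lambda'^2-4nd)\,\Lambda'^2}>\Lambda'^2-4nd>0 .
\end{equation}
In particular $A'\cdot\Lambda'<2nd$.

The class $\Lambda'$ is nef and $\Gamma$-invariant. By \eqref{eq-destab}, no $\Gamma$-translate of $\OO(-A')$ admits a non-zero map to $\OO(A'-\Lambda')$. Hence the subsheaf $\OO(-A')\subset V_o\otimes\OO_Z$ is $\Gamma$-invariant, and the rational map it defines has the form $\varphi_o\circ f$. The class $f_*A'-nA_o$ is effective or zero, so $nA_o\cdot\Lambda\le A'\cdot\Lambda'<2nd$. \hfill$\Box_{\text{\tiny Claim 1}}$

\medskip\noindent
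{\sl Claim 2. There is a rational map $\psi\colon\wX\dashrightarrow\GG$ such that $\psi(x)$ passes through the image of $x$ in $S$, and whose class $\wA$ satisfies $\wA\cdot\Lambda<2d$.}

\smallskip\noindent
We regard $\varphi_o$ as a section of $M(A_o)$. The exterior product of three such sections is a section of $\OO(A_{o_1}+A_{o_2}+A_{o_3}-h)$. By Claim~1 and \eqref{eq-Lambda}, this class has negative degree with respect to $\Lambda$, so the product vanishes. Thus all the $\varphi_o$ together span a subspace $W\subset V\otimes\CC(X)$ of dimension at most two. A non-zero linear form over $\CC(X)$ cannot vanish at all complex points $o\notin S$, so $\dim W=2$. The forms in $W$ cut out a line through the generic point of $S$, which defines $\psi$.

The variety of pairs $(x,o)$ with $o\in\psi(x)$ has dimension three. Hence a general point $o$ lies on $\psi(x)$ for only finitely many $x$. For such $o$, the plane $\varphi_o(x)$ is the span of $o$ and $\psi(x)$. Its coordinates are linear combinations of the Pl\"ucker coordinates of $\psi(x)$, and they have only finitely many common zeros. Therefore $\wA=A_o$. \hfill$\Box_{\text{\tiny Claim 2}}$

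\medskip
A curve in a fibre of $\psi$ is mapped into a line of $\PP^3$. Since $S$ is not ruled by lines, $\psi$ is generically finite. Its class $A$ on $X$ is the push-forward of $\wA$.

a) Put $a:=\wA^2$. Then $\deg\psi\cdot\deg\Sigma\le a\le A^2$. For general $o$ the section $\varphi_o$ of $M_o(\wA)$ has finitely many zeros, so
\[
0\le c_2\big(M_o(\wA)\big)=d-h\cdot A+a .
\]
By the Hodge index theorem, \eqref{eq-Lambda} and \eqref{eq-s},
\[
a\le(\wA\cdot\Lambda)^2/\Lambda^2\le4d^2/s\le4620\,\eta/d .
\]
The last number is smaller than $d$ by \eqref{eq-many}.

b) From \eqref{eq-hodge}, \eqref{eq-Lambda} and \eqref{eq-s} we get
\[
G\cdot A=G\cdot\wA\le\frac{2\cdot34d^2\cdot2d}{s}\le136\cdot1155\,\eta\le2\cdot10^5\,\eta .
\]

c) Let $x\in X$ be general. As $\pi$ is birational, a general plane through $\pi(x)$ avoids the images of the other points in the fibre of $\psi$ through $x$. Hence $\psi$ is birational on a general plane section. If a hyperplane of $\PP^5$ contained the image of this curve but not $\Sigma$, then $\wA-h$ would be effective or zero. This is impossible, because $(\wA-h)\cdot\Lambda<0$.
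\end{proof}

\section{Counting lines on surfaces of degree $d$}\label{sect-count}

The congruence gives two bounds on the number of lines.

\begin{lem}\label{lem-count}
In the situation of Proposition~\ref{pro-congruence}, all but at most $33\,G\cdot A$ of the lines $\ell_i$ belong to $\Sigma$. Moreover,
\begin{align}
N&\le 2g+5d+33\,G\cdot A,\label{eq-count-genus}\\
N&\le d^2/a+40d+10p_g+39\,G\cdot A.\label{eq-count-irr}
\end{align}
\end{lem}
\begin{proof}
By Lemma~\ref{lem-flec}, at most $A\cdot\Phi\le33\,G\cdot A$ of the curves $L_i$ satisfy $A\cdot L_i>0$. We call the remaining ones {\em vertical}. A general member of the linear system defining $\psi$ is disjoint from every vertical curve $L_i$. Hence $\psi$ is defined and constant along $L_i$, and its value there must be $\ell_i$. This proves the first claim.

Compose $\psi$ with a general linear projection to $\PP^2$. The resulting map is generically finite and contracts the vertical curves. They are therefore components of its Jacobian divisor, which has class $K+3A$. So their number is at most
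\[
h\cdot(K+3A)\le(2g-2-d)+6d,
\]
which gives \eqref{eq-count-genus}.

To prove \eqref{eq-count-irr}, we successively contract $(-1)$-curves on which $A$ has degree zero, as long as there are any. We obtain a morphism $\tau\colon X\to X_1$ onto a smooth surface, with $A=\tau^*A_1$ for a nef and big class $A_1$. Let $E_1,E_2,\dots$ be the total transforms on $X$ of the contracted curves. The class $h_1:=\tau^*\tau_*h=h+\sum(h\cdot E_j)E_j$ satisfies
\[
h_1^2=d+\sum(h\cdot E_j)^2,\qquad h_1\cdot A=h\cdot A .
\]
If the $j$-th contracted curve is one of the $L_i$, then $h\cdot E_j\ge1$. By the Hodge index theorem, the number of curves $L_i$ contracted by $\tau$ is thus at most
\[
\frac{(h\cdot A)^2}{A^2}-d\le\frac{(d+a)^2}{a}-d\le\frac{d^2}a+2d .
\]

The other vertical curves map to distinct irreducible curves on $X_1$ whose classes lie in the negative definite space $A_1^\perp$. Such classes are linearly independent, so there are at most $\rho(X_1)$ of them. The class $A_1$ has positive degree on every $(-1)$-curve and, being nef and big, on every curve that moves in a covering family. By the cone theorem, $K_{X_1}+3A_1$ is nef, so its square is non-negative. Since $K_{X_1}\cdot A_1=K\cdot A\le G\cdot A$ and $A^2\le(h\cdot A)^2/d\le4d$, this gives $-K_{X_1}^2\le6\,G\cdot A+36d$. Now \eqref{eq-noether} yields
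\[
\rho(X_1)\le10+10p_g+6\,G\cdot A+36d .
\]
Adding the three contributions we obtain \eqref{eq-count-irr}.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm-main}
There is an absolute constant $C$ such that the following holds for every surface $S\subset\PP^3$ of degree $d\geq5$ that is not ruled by lines, with $r=r(S)$.\\
(a) $S$ contains at most $d^2+Cr$ lines.\\
(b) If $S$ contains more than $d^2/2+Cr$ lines, then all but at most $Cr$ of them pass through one point, and this point has multiplicity at least $d-Cr/d$ on $S$.\\
(c) If $S$ is not of general type and contains more than $d^2/2+Cd$ lines, then $S$ is a monoid.
\end{thm}
\begin{proof}
We may assume that $N>d^2/2+Cr$. By Lemma~\ref{lem-nef},
\[
N^2\ge2Cd^2r\ge\tfrac C5\,d\,G^2,
\]
so Proposition~\ref{pro-congruence} applies once $C\ge30000$. Moreover $\eta\le4G^2/d\le40r$. Hence
\begin{equation}\label{eq-small}
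ad\le C_0r\qquad\text{and}\qquad G\cdot A\le C_0r,
\end{equation}
where $C_0=8\cdot10^6$ does not depend on $C$. We take $C=100\,C_0$.

(a) This follows from \eqref{eq-count-genus} and \eqref{eq-small}, because $2g\le d^2$.

(b) Suppose that $\Sigma$ is not a plane. By Proposition~\ref{pro-congruence}, a general plane section of $S$ is then birational to a curve of degree at most $d+a$ that spans at least a $\PP^3$. Castelnuovo's bound gives
\[
2g\le(d+a)^2/2\le d^2/2+2ad .
\]
Together with \eqref{eq-count-genus} and \eqref{eq-small} this contradicts our assumption on $N$.

Thus $\Sigma$ is a plane contained in $\GG$. It consists either of the lines in a plane of $\PP^3$ or of the lines through a point $O$. The first case is impossible, since these lines cover $S$. So $\psi$ is the projection from $O$, and
\[
d-\operatorname{mult}_OS=\deg\psi\le a\le C_0r/d .
\]
By Lemma~\ref{lem-count}, at most $33C_0r$ lines of $S$ do not pass through $O$.

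(c) Here $r=d$. We claim that $p_g\le G\cdot A+1$. This is clear if $p_g\le1$. If $p_g\ge2$, the canonical image of $X$ is a curve of degree at least $p_g-1$, because $X$ is not of general type. A general canonical divisor then contains at least $p_g-1$ moving curves, and $A$ has positive degree on each of them. Hence $p_g-1\le K\cdot A\le G\cdot A$.

Now \eqref{eq-count-irr} and \eqref{eq-small} give $N\le d^2/a+Cd$. Therefore $a=1$, and the point $O$ has multiplicity $d-1$.
\end{proof}

The following surfaces show that part (a) is sharp, up to the constant, for all values of the geometric genus.

\begin{ex}\label{ex-genus}
Let $d\ge5$, $1\le k\le d/4$ and $n=d-k$. Let $P,Q$ be general members of the pencil spanned by $x^n-y^n$ and $y^n-z^n$, and let $u$ be a general linear form in $x,y,z$. The surface
\[
S_k\colon\quad w^kP(x,y,z)+u^kQ(x,y,z)=0
\]
is irreducible by Eisenstein's criterion, and has multiplicity $n$ at $O=(0:0:0:1)$. It contains the $n^2+n$ lines $P=uQ=0$ through $O$, and the line $w=u=0$. There are three values $\lambda\neq0$ for which $\lambda P+Q$ splits into $n$ linear factors. For each of them, the equations $w^k-\lambda u^k=\lambda P+Q=0$ define $nk$ further lines on $S_k$. Altogether we find
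\[
n^2+n+1+3nk=d^2+(k+1)d-2k^2-k+1\ \ge\ d^2+kd/2
\]
lines.

The surface $S_k$ is not ruled by lines. Indeed, a line on $S_k$ that misses $O$ is the graph of a linear form $w$ over a line $l\subset\PP^2$, and each $l$ has at most $k$ such lifts. If $u|_l\ne0$, then $P|_l$ divides $(u^kQ)|_l$. So $P|_l$ and $Q|_l$ have a common factor of degree at least $n-k\ge2$. As $P$ and $Q$ meet transversally, $l$ joins two base points of the pencil.

By adjunction on the blow-up of $\PP^3$ at $O$, the geometric genus of $S_k$ is at most the dimension of the space of forms of degree $d-4$ with multiplicity at least $n-2$ at $O$. Hence
\[
p_g(S_k)\le\sum_{j=n-2}^{d-4}\binom{j+2}2\le(k-1)\frac{d^2}2 .
\]
Given $0\le p\le d^3$, take $k=\min\{\lfloor d/4\rfloor,\ 1+\lfloor2p/d^2\rfloor\}$. Then $p_g(S_k)\le p$, and $S_k$ contains at least $d^2+\frac1{28}(d+p/d)$ lines.

The surface $S_1$ is a monoid with at least $d^2+2d-2$ lines. By Theorem~\ref{thm-main}(c), for large $d$ the maximal finite number of lines on surfaces that are not of general type is therefore attained only by monoids.
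\end{ex}

Next we construct surfaces with many lines in any birational class.

\begin{ex}\label{ex-irr}
Let $Y$ be a smooth projective surface and let $\varphi=(x_0:\dots:x_{n-1})\colon Y\to\PP^{n-1}$, $n\ge3$, be a morphism that is generically finite onto a non-degenerate image. Put $H=\varphi^*\OO(1)$ and $e=H^2$. Fix a very ample class $B$ such that $K_Y+B$ is nef. For $k\ge0$ take general sections $\sigma$ of $B+kH$ and $\tau$ of $B+(k+1)H$, and consider the map
\[
(x_0\sigma:\dots:x_{n-1}\sigma:\tau)\colon Y\dashrightarrow\PP^n .
\]
The function $\tau/(x_0\sigma)$ separates the points of a general fibre of $\varphi$, so the map is birational onto a non-degenerate surface $S$. It becomes a morphism on the blow-up $X$ of the
\[
(B+kH)\cdot(B+(k+1)H)=ek^2+O(k)
\]
transversal intersection points $\sigma=\tau=0$. Thus $S$ has degree $d=(B+(k+1)H)\cdot H=e(k+1)+B\cdot H$.

The exceptional curve over a point $y$ is mapped onto the line joining $(\varphi(y):0)$ and $(0:\dots:0:1)$. These lines are distinct, because $\varphi$ is generically injective on the curve $\sigma=0$ and $\tau$ is general. Hence $S$ contains at least $d^2/e-O(d)$ lines.

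Finally, $K_X+h$ is the pull-back of the nef class $K_Y+B+(k+1)H$. A general member $F$ of a covering family of lines would satisfy $(K_X+h)\cdot F=-1-F^2<0$. So $S$ is not ruled by lines.
\end{ex}

\begin{thm}\label{thm-irr}
Let $Y$ be a projective surface and let $e=\irr(Y)$. Among the surfaces of degree at most $d$ in $\PP^3$ that are birational to $Y$ and not ruled by lines, the maximal number of lines is $d^2/e+O(d)$ as $d\to\infty$. More precisely, each such surface of degree $d\ge5$ contains at most $d^2/e+C(e^2d+p_g)$ lines, where $C$ is an absolute constant.
\end{thm}
\begin{proof}
For the lower bound, apply Example~\ref{ex-irr} with $n=3$ to a smooth model of $Y$ that has a morphism of degree $e$ onto $\PP^2$. The degrees obtained there form an arithmetic progression, which suffices.

Surfaces of degree at most four do not affect the asymptotics, by Salmon's bound. So let $d\ge5$, put $t:=e^2d+p_g$, and suppose that $N>d^2/e+Ct$ with $C=10^8$. Since $N\le33d^2$, we have $e^2<d$. By Lemma~\ref{lem-nef},
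\[
N^2\ge Ctd^2/e\ge Cd\,(d^2+p_g)\ge\tfrac C{10}\,d\,G^2 .
\]
Thus Proposition~\ref{pro-congruence} applies, with $\eta\le e^2G^2/d\le10t$ and hence $G\cdot A\le2\cdot10^6\,t$. The composition of $\psi$ with a general projection $\Sigma\to\PP^2$ has degree $\deg\psi\cdot\deg\Sigma$, so $a\ge e$. Now \eqref{eq-count-irr} gives $N\le d^2/e+Ct$, a contradiction.
\end{proof}

The method applies equally in higher codimension.

\begin{cor}\label{cor-Pn}
There is an absolute constant $C$ such that every non-degenerate surface $S\subset\PP^n$, $n\ge3$, of degree $d\ge5$ that is not ruled by lines contains at most
\[
\frac{d^2}{n-2}+Cn^2\,r(S)
\]
lines. For every $n$ the coefficient $1/(n-2)$ is optimal, already for rational surfaces.
\end{cor}
\begin{proof}
A general projection maps $S$ birationally onto a surface $S'\subset\PP^3$ of the same degree and sectional genus, and it sends distinct lines to distinct lines. A covering family of lines on $S'$ would lift to curves of degree one on $S$, so $S'$ is not ruled by lines. Castelnuovo's bound for a general hyperplane section of $S$ gives $2g\le d^2/(n-2)$.

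Suppose that $S'$ contains $N>d^2/(n-2)+Cn^2r$ lines, where $r=r(S)$ and $C=10^8$. Then $N^2\ge Cd^2r$, so \eqref{eq-many} holds by Lemma~\ref{lem-nef}, and $\eta\le n^2G^2/d\le10n^2r$. Proposition~\ref{pro-congruence}.b and \eqref{eq-count-genus} now give a contradiction.

For the last claim, apply Example~\ref{ex-irr} to $\PP^2$ if $n=3$, and to a smooth rational normal scroll of degree $n-2$ in $\PP^{n-1}$ otherwise.
\end{proof}

The last example shows that the coefficient $1/2$ in Theorem~\ref{thm-main}(b),(c) cannot be lowered.

\begin{ex}\label{ex-half}
Let $(u_0:u_1)$, $(v_0:v_1)$ be coordinates on $\PP^1\times\PP^1$, and let $\sigma,\tau$ be general forms of bidegrees $(k,k+1)$ and $(k+1,k)$, where $k\ge2$. The map $(u_0\sigma:u_1\sigma:v_0\tau:v_1\tau)$ is birational onto a rational surface of degree $d=2k+1$. On the blow-up of the base points, $K+h$ is the pull-back of $\OO(k-1,k-1)$. As in Example~\ref{ex-irr}, the surface is therefore not ruled by lines.

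Each of the $(d^2+1)/2$ base points $(u,v)$ gives the line joining $(u_0:u_1:0:0)$ and $(0:0:v_0:v_1)$. Two such lines meet only if they share $u$ or $v$, so at most $k+1$ of them are concurrent. The surface has multiplicity $k$ along each of the two skew axes. For $k\ge4$ it is not a monoid. Indeed, a point of multiplicity $d-1$ would miss one of the axes, and by B\'ezout's theorem the surface would contain the plane spanned by the point and that axis.
\end{ex}

By Theorem~\ref{thm-main} and Example~\ref{ex-genus}, the maximal finite number of lines on a surface of large degree $d$ that is not of general type lies between $d^2+2d-2$ and $d^2+Cd$. Its exact value is a problem about monoids $wF_{d-1}+F_d=0$. As in the quartic case (\cite{rohn}, \cite{gar}), it amounts to counting the lines of $\PP^2$ that meet the complete intersection $F_{d-1}=F_d=0$ in at least $d-1$ points.

\begin{que}
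Does every monoid of degree $d$ that is not ruled by lines contain at most $d^2+2d+O(1)$ lines?
\end{que}

\end{document}
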